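# Perron–Frobenius spectrum for hyperbolic on average random maps and its approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Perron–Frobenius spectrum for random maps which, on average, expand $k$-dimensional planes and contract the directions across them. The maps need not preserve a volume or a cone field, and no restriction is placed on their dissipation. Contracting and expanding on average maps are the two extreme cases of $k$. The transfer operator is quasicompact on a Banach space of generalized functions, with an explicit bound on its essential spectral radius. All eigenvalues beyond this bound are stochastically stable. They are limits of eigenvalues of smoothed Ulam matrices as soon as the mesh is at most the square of the noise. We also obtain the spectrum of piecewise monotone random maps under Morita's condition, a case left open by Blank.

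## 1. Introduction

Let $X$ be a closed smooth Riemannian manifold of dimension $d$, and let $\nu$ be a probability measure on a family of maps of $X$ into itself. The associated *random map* is the Markov chain $x_n=T_nx_{n-1}$, where $T_1,T_2,\dots$ are independent with law $\nu$. We write $S_n=T_n\circ\dots\circ T_1$. Observables evolve under
$$U\varphi=\int\varphi\circ T\,d\nu(T),$$
and the Perron–Frobenius operator is the adjoint $U^*$. On a space where the essential spectral radius of $U$ is less than $1$, its isolated eigenvalues describe the convergence to equilibrium. They form the *Perron–Frobenius (PF) spectrum*.

Blank [Bl] developed this theory for contracting on average maps. He bounded the essential spectral radius on a dual Hölder space by $\Lambda_B(\alpha)=\int \operatorname{Lip}(T)^\alpha d\nu$. He proved that the remaining spectrum is stochastically stable if $\Lambda_B(\alpha)<1/2$, or under additional conditions on the maps. He approximated it by Ulam matrices with mesh $\delta$ and smoothing $\varepsilon$ such that $\delta^{1-\alpha}\ll\varepsilon^{d+1}$. He also treated interval maps which expand on average in the sense of Pelikan [Pe].

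In both classes all directions behave alike. Our aim is to obtain the same three results when expanding and contracting directions coexist and their positions are random.

**Example 1.1.** Let $R_1,R_2$ be smooth diffeomorphisms of $\mathbb T^2$ which are $C^1$-close to the automorphisms $\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $\begin{pmatrix}1&1\\1&2\end{pmatrix}$. Let $R_1$ be linear near the origin, with eigenvalues $\lambda_u>1>\lambda_s>0$ and $\lambda_u\lambda_s<1$. For a large integer $L$, choose each of the four maps $R_1^{\pm L},R_2^{\pm L}$ with probability $1/4$.

Here area is not preserved, and the stable direction of one map is the unstable direction of another.

The earlier spectral results closest to ours fall into three groups.

- For negative Lyapunov exponents, quasicompactness on Hölder spaces goes back to Le Page [LP] and was proved in great generality by Barrientos and Malicet [BM].
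- For Anosov maps and their small random perturbations one has the anisotropic spaces of [BKL, GL]. These rely on an invariant cone field.
- Without cones, DeWitt and Dolgopyat [DD2] proved an essential spectral gap on Sobolev spaces for volume preserving systems which coexpand on average, and showed that it survives small perturbations (see also [DDZ, BZ]). Ben Ovadia [BO] extended the Sobolev approach to dissipative diffeomorphisms satisfying a condition called effective expansion on average.

The last group allows zero exponents, which we do not. On the other hand, in Example 1.1 the essential spectral radius on Sobolev spaces of small order exceeds $1$ (Lemma 2.4). Exponential mixing has also been obtained by non-spectral methods, for conservative random surface diffeomorphisms [DD1] and for partially hyperbolic diffeomorphisms with two-dimensional centre [COSY].

Our norms are built from averages over discs and from differences of such averages. This idea comes from [BKL, GL, DL]. The use of curves of all directions, controlled by moments of small order, comes from the work on uniform expansion, in particular [DD1]. We combine the two by allowing discs of every direction and every small size. The norm then absorbs the rare compositions which shrink or bend a disc, and no Jacobian enters the resulting bound.

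Section 2 introduces the class of maps. The main results are in Section 3: quasicompactness (Theorem 3.4), stochastic stability (Theorem 3.7) and finite rank approximation (Theorem 3.8). Theorem 3.6 answers the question in [Bl] about Morita's condition.

## 2. Hyperbolic on average random maps

Fix $a\in(0,1]$ and $0\le k\le d$. Let $\nu$ be supported on a family $\mathcal T$ of maps which is bounded in $C^{1+a}$ and closed in $C^1$. Such a family is compact, and the $C^0$ and $C^1$ topologies agree on it.

Let $\mathrm{Gr}$ be the bundle of tangent $k$-planes. Let $\mathcal C\subset\mathrm{Gr}$ be a compact set which projects onto $X$ and satisfies
$$D_xT \text{ is injective on } E\quad\text{and}\quad (Tx,D_xT\,E)\in\operatorname{int}\mathcal C\qquad\text{for all } T\in\mathcal T,\ (x,E)\in\mathcal C. \tag{2.1}$$
For local diffeomorphisms one can always take $\mathcal C=\mathrm{Gr}$, and this is the main case. By compactness, a neighbourhood of $\mathcal C$ is also mapped into $\mathcal C$. Moreover, (2.1) persists if $\mathcal T$ is enlarged by $C^1$-small perturbations bounded in $C^{1+a}$.

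For a composition $S$ of maps from $\mathcal T$ and for $\xi=(x,E)$, put
$$m(S,\xi)=\min_{v\in E,\ |v|=1}|D_xS\,v|,\qquad \ell(S,\xi)=\big\|D_xS:\ T_xX/E\to T_{Sx}X/D_xS\,E\big\|.$$
We set $m=\infty$ if $k=0$, and $\ell=0$ if $k=d$. Both $1/m$ and $\ell$ are continuous and submultiplicative along compositions.

**Definition 2.1.** The random map is *hyperbolic on average* if for some $n$
$$\sup_{\xi\in\mathcal C}\mathbf E\log\frac1{m(S_n,\xi)}<0\qquad\text{and}\qquad \sup_{\xi\in\mathcal C}\mathbf E\log\ell(S_n,\xi)<0 .$$

For surface diffeomorphisms with $k=1$ and $\mathcal C=\mathrm{Gr}$, these are exactly expansion and coexpansion on average in the sense of [DD1, DD2].

For $\alpha,\eta>0$ define
$$b=\frac1m\max\Big\{1,\frac{\ell}{m}\Big\}^{1/a},\qquad F=b^{\eta}+\ell^{\alpha}\max\{1,b\}^{\alpha+\eta},$$
$$\Lambda(\alpha,\eta)=\lim_{n\to\infty}\Big(\sup_{\xi\in\mathcal C}\mathbf E\,F(S_n,\xi)\Big)^{1/n}. \tag{2.2}$$
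The limit exists because maxima, sums and products of nonnegative submultiplicative cocycles are submultiplicative.

For $k=0$ we have $F=\|DS\|^\alpha$, so $\Lambda\le\Lambda_B(\alpha)$. For $k=d$ we have $F=\|(DS)^{-1}\|^\eta$. Anosov maps are included by taking for $\mathcal C$ an unstable cone field.

**Lemma 2.2.** *If the random map is hyperbolic on average, then $\Lambda(\alpha,\eta)<1$ for all small $\alpha,\eta>0$.*

**Proof.** By monotone convergence and compactness of $\mathcal C$, the second inequality in Definition 2.1 persists when $\ell$ is replaced by $\max\{\ell,\ell_0\}$ with $\ell_0>0$ small. Let $Y$ be either $\log\max\{\ell,\ell_0\}$ or, if $k>0$, $-\log m$. It is bounded and has uniformly negative mean. The inequality $e^{pY}\le1+pY+p^2Y^2$, valid for $|pY|\le1$, gives $\sup_\xi\mathbf Ee^{pY}<1$ for small $p>0$.

By independence, $\sup_\xi\mathbf E\,\ell(S_j,\xi)^p$ and $\sup_\xi\mathbf E\,m(S_j,\xi)^{-p}$ therefore decay exponentially in $j$. Now $F$ is bounded by a sum of five terms $\ell^pm^{-q}$ with small $p,q\ge0$ and $p+q>0$. Apply the Cauchy–Schwarz inequality to each term. ∎

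**Lemma 2.3.** *Let $R_1,\dots,R_p$ be $C^{1+a}$ Anosov diffeomorphisms with unstable dimension $k$, expansion and contraction rates at least $\lambda>1$, and $\|DR_i^{\pm L}\|\le C\mu^L$. Suppose that every tangent $k$-plane is transverse to all but at most $q$ of their stable spaces, and that $(p-q)\log\lambda>q\log\mu$. Then for large $L$ the uniform measure on $\{R_i^L\}$ is hyperbolic on average with $\mathcal C=\mathrm{Gr}$.*

**Proof.** By compactness, every plane makes a uniformly positive angle with at least $p-q$ of the stable spaces. For these indices $1/m$ and $\ell$ are at most $C\lambda^{-L}$. For the others they are at most $C\mu^L$. Average the logarithms. ∎

In Example 1.1 we have $p=4$, $q=1$, and $\lambda,\mu$ are close to $(3+\sqrt5)/2$, so the lemma applies. No proper cone field exists there. Indeed, (2.1) for a map and its inverse makes $\mathcal C$ both open and closed.

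There are similar examples in every dimension. The planes not transverse to a given $(d-k)$-plane form a hypersurface in the Grassmannian, and each further generic translate of it lowers the dimension of an intersection. Hence Zariski generic conjugates of a hyperbolic matrix in $SL_d(\mathbb Z)$, and their $C^1$-small perturbations, satisfy the hypothesis with $q=k(d-k)$ and any large $p$.

**Lemma 2.4.** *In Example 1.1 with $L$ large, the essential spectral radius of $U$ on $H^s(\mathbb T^2)$ exceeds $1$ for all $|s|\le1/4$.*

**Proof.** Use the eigencoordinates $(x,y)$ of $R_1$ near the origin, and a bump function $\chi\ge0$ with small support. Put
$$\varphi_n=\chi(x)\chi(\lambda_s^{-nL}y),\qquad h_n=\chi(\lambda_u^{nL}x)\chi(y).$$
By positivity, $U^n\varphi_n\ge4^{-n}h_n$, so $\int h_nU^n\varphi_n\ge C^{-1}4^{-n}\lambda_u^{-nL}$. The Fourier transform gives
$$\|\varphi_n\|_{H^s}\le C\lambda_s^{nL(1/2-s)},\qquad \|h_n\|_{H^{-s}}\le C\lambda_u^{-nL(1/2+s)}.$$
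So the spectral radius is at least $\frac14(\lambda_u\lambda_s)^{-L/4}>1$. An isolated eigenvalue of modulus greater than $1$ is impossible, since $\int hU^n\varphi$ is bounded in $n$ for smooth $h,\varphi$. ∎

## 3. Perron–Frobenius spectrum

### 3.1. The Banach spaces

From now on we fix $\alpha,\eta>0$ and $\vartheta$ such that
$$(1+a)\alpha+\eta\le a,\qquad \Lambda(\alpha,\eta)<\vartheta<1. \tag{3.1}$$
By Lemma 2.2 this is possible for every hyperbolic on average random map.

We shall choose first an integer $N$, then a small $c>0$, and we put $r_0=c^{2/a}$. The order of these choices matters, so we distinguish three kinds of constants:

- $C$ depends only on $X$ and the exponents;
- $K$ may also depend on $\mathcal T,\mathcal C,N$, but not on $c$;
- $K'$ may depend on all parameters of the norms.

The symbol $o(1)$ refers to $c\to0$ with $N$ fixed. We write $[\,\cdot\,]_a$ for the Hölder seminorm.

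A *chart* is a map $\Phi=\exp_x\circ\, O$ on the box $\{(t,u)\in\mathbb R^k\times\mathbb R^{d-k}:|t|,|u|\le r_0\}$. Here $O$ is a linear isometry onto $T_xX$, and we require that the *base* $\xi=(x,O(\mathbb R^k\times0))$ lie in $\mathcal C$.

A *disc of size* $r\le r_0/2$ is a map $\gamma(t)=\Phi(t,f(t))$, defined on a ball $B(t_0,2r)\subset B(0,r_0)$, with
$$|f|\le r_0,\qquad |Df|\le c,\qquad [Df]_a\le c\,r^{-a}.$$
Its restriction to a smaller ball is again a disc. A *test density* on it is a function $h$ supported in $B(t_0,r)$ with $r^k(|h|_\infty+r^a[h]_a)\le1$. We write
$$\gamma(\varphi,h)=\int\varphi(\gamma(t))\,h(t)\,dt .$$
A *pair* consists of two discs $\gamma_1,\gamma_2$ with the same chart and the same ball. Its distance is $\rho=\sup|f_1-f_2|$.

For Lipschitz $\varphi$ define
$$\|\varphi\|_\beta=\sup r^\beta|\gamma(\varphi,h)|,\qquad [\varphi]=\sup r^{\eta+\alpha}\rho^{-\alpha}\,|\gamma_1(\varphi,h)-\gamma_2(\varphi,h)|,$$
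where the suprema run over all discs, respectively all pairs with $\rho>0$, and over all test densities. The strong and weak norms are
$$\|\varphi\|=\|\varphi\|_\eta+\kappa[\varphi],\qquad \|\varphi\|_w=\|\varphi\|_{\eta+\alpha},$$
with a small $\kappa>0$ to be chosen. Clearly $\|\varphi\|_w\le\|\varphi\|\le C\|\varphi\|_{C^\alpha}$.

Let $\mathcal B$ be the completion of the Lipschitz functions in the strong norm. Smooth functions are dense in $\mathcal B$, and the formulas for the norms remain valid on $\mathcal B$. For $k=0$ discs are points, integration in $t$ is evaluation, and all statements about densities are trivial. For $k=d$ we have $[\varphi]=0$.

For an integrable $h$ supported in $B(t_0,r)$, put
$$\mathcal N_\beta(h)=|h|_1+r^\beta\int_{|z|\le r}|h(\cdot+z)-h|_1\,\frac{dz}{|z|^{k+\beta}} .$$
Direct integration shows that for $\beta<a$ and $\mu\le1$,
$$|h|_1\le\mu\ \text{ and }\ |h(\cdot+z)-h|_1\le(|z|/r)^a\quad\Longrightarrow\quad\mathcal N_\beta(h)\le C\mu^{1-\beta/a}. \tag{3.2}$$
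The same holds if $h$ depends on a parameter and all three quantities are integrated over it.

**Lemma 3.1.** *For such $h$,*
$$|\gamma(\varphi,h)|\le Cr^{-\beta}\|\varphi\|_\beta\,\mathcal N_\beta(h),\qquad |(\gamma_1-\gamma_2)(\varphi,h)|\le Cr^{-\eta-\alpha}\rho^\alpha[\varphi]\,\mathcal N_{\eta+\alpha}(h).$$

**Proof.** Fix a smooth probability density $\psi$ supported in $B(0,1/2)\subset\mathbb R^k$. Let $s_j=2^{-j}r/8$ and $\psi_j=s_j^{-k}\psi(\cdot/s_j)$. In $L^1$ we have the telescoping identity
$$h=(h*\psi_0)*\psi_0+\sum_{j\ge1}\big(h*(\psi_j-\psi_{j-1})\big)*(\psi_j+\psi_{j-1}).$$
The $j$-th term is a superposition of test densities on subdiscs of size $s_j$. Its total weight is at most $C|h|_1$ for $j=0$, and at most
$$Cs_j^{-k}\int_{|z|\le s_j}|h(\cdot+z)-h|_1\,dz$$
for $j\ge1$. Each of these densities contributes at most $s_j^{-\beta}\|\varphi\|_\beta$ for a disc, and at most $s_j^{-\eta-\alpha}\rho^\alpha[\varphi]$ for a pair. Sum over $j$. ∎

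**Lemma 3.2.** *The space $\mathcal B$ embeds continuously and injectively into the generalized functions on $X$. The weak norm is a norm on $\mathcal B$, and the unit ball of $\mathcal B$ is totally bounded in it.*

**Proof.** Take a smooth partition of unity $\{\chi_i\}$ subordinate to the half-size boxes of finitely many charts $\Phi_i$. For a function $h$ on $X$, put $h_i=(\chi_ih)\circ\Phi_i\cdot\operatorname{Jac}\Phi_i$. Fubini's theorem along the discs $f\equiv u$ and Lemma 3.1 give
$$\Big|\int\varphi h\Big|\le K'\|\varphi\|_\eta\sum_i\int\mathcal N_\eta(h_i(\cdot,u))\,du. \tag{3.3}$$
Thus $\mathcal B$ maps boundedly into $(C^\beta)^*$ for every $\beta\in(\eta,a)$.

Next let $\theta\in(0,1)$. A disc of size $r\le\theta$ contributes at most $\theta^\alpha\|\varphi\|_\eta$ to the weak norm. For a larger disc, replace $f$ by $(1-\theta)f+\theta v$, where $v$ is a constant with $|v|\le r_0$. This is again a disc, and $r^{\eta+\alpha}\gamma(\varphi,h)$ changes by at most $\theta^\alpha[\varphi]$. Averaging over $v$ with a smooth density turns $\gamma(\varphi,h)$ into the integral of $\varphi$ against a function on $X$ whose $C^a$ norm is bounded in terms of $\theta$. Hence
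$$\|\varphi\|_w\le K'\theta^\alpha\|\varphi\|+K'(\theta)\,\|\varphi\|_{(C^a)^*}.$$

The embedding $(C^\beta)^*\to(C^a)^*$ is compact, so total boundedness follows. If $\varphi\in\mathcal B$ vanishes as a generalized function, the same inequality gives $\|\varphi\|_w=0$. In that case all $\gamma(\varphi,h)$ vanish, and so $\|\varphi\|=0$. ∎

### 3.2. Spectrum of hyperbolic on average random maps

The following lemma is the main estimate. It concerns a single composition and uses no hyperbolicity.

**Lemma 3.3.** *Let $c$ be small, depending on $N$. Let $S,\tilde S$ be compositions of $n$ maps from $\mathcal T$, where $1\le n\le N$, and let $\tilde\rho$ be their $C^0$ distance. Let $\gamma_1,\gamma_2$ be a pair of size $r$ and distance $\rho\ge0$ in a chart with base $\xi$. Evaluate $m,\ell,b$ at $(S,\xi)$, and put*
$$c_*=8^{-1/a},\qquad r'=\min\{c_*r/b,\ r_0/4\}.$$
*Then for every test density $h$,*
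$$|\gamma_1(\varphi\circ S,h)|\le C\,r'^{-\beta}\|\varphi\|_\beta, \tag{3.4}$$
$$\begin{aligned}|\gamma_1(\varphi\circ S,h)-\gamma_2(\varphi\circ\tilde S,h)|\le{}& C\,r'^{-\eta-\alpha}\big((\ell+o(1))\rho+\tilde\rho\big)^\alpha[\varphi]\\&+K'r^{-\eta-\alpha}(\rho+\tilde\rho)^\alpha\|\varphi\|_\eta .\end{aligned}\tag{3.5}$$

**Proof.** Note that $r'\ge r/K$ and $r'/m\le c_*r$. Put $\tau=(\rho+\tilde\rho)/r$, and let $\sigma\le c$ be small, depending on $c$ and $N$. For $\tau\ge\sigma$, (3.5) follows from (3.4). We therefore prove both inequalities assuming $\tau<\sigma$; for (3.4) one takes $\gamma_2=\gamma_1$ and $\tilde S=S$.

*Step 1: new charts.* Let $A$ be the positive square root of the Gram matrix of $D_xS\circ O|_{\mathbb R^k}$. Thus $|A^{-1}|=1/m$.

Fix $t_1\in B(t_0,3r/2)$. The tangent plane of $S\circ\gamma_1$ at $t_1$ belongs to $\mathcal C$, so it is the base of a chart $\Phi'$. Write
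$$G=(G^1,G^2)=\Phi'^{-1}S\Phi,\qquad \tilde G=\Phi'^{-1}\tilde S\Phi,\qquad \Gamma_i(t)=(t,f_i(t)),$$
where $\Phi'^{-1}$ is taken on the ball of injectivity. Choose the first $k$ axes of $\Phi'$ so that $D(G^1\circ\Gamma_1)(t_1)$ is symmetric and positive. This matrix then equals $A+o(1)$.

At the point $\Gamma_1(t_1)$, the norm of $DG^2$ is, up to $o(1)$, that of the quotient map associated with the tangent plane of $\gamma_1$. It therefore equals $\ell+o(1)$.

We have $[DG]_a,[D\tilde G]_a\le K$ and $|G-\tilde G|\le C\tilde\rho$. By interpolation, $|DG-D\tilde G|\le C\tilde\rho/r_0+Kr_0^a=o(1)$. Consequently, on the whole box and for $i=1,2$,
$$|DG^2|\le\ell+o(1),\qquad D(G^1\circ\Gamma_i)=A+o(1),$$
and the same holds for $\tilde G$.

*Step 2: the images are discs.* For $|s|\le3$, the point $t(s)=t_1+r'A^{-1}s$ lies in $B(t_0,2r)$. Define
$$H_1(s)=G(\Gamma_1(t(s)))/r',\qquad H_2(s)=\tilde G(\Gamma_2(t(s)))/r',$$
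and write $H_i=(P_i,V_i)$ with values in $\mathbb R^k\times\mathbb R^{d-k}$. Then $H_1(0)=0$, $DV_1(0)=0$ and $DP_i=I+o(1)$. Since $r_0^a=c^2$, the chain rule gives
$$[DP_i]_a\le Kc,\qquad [DV_i]_a\le Kc^2+\frac{\ell+o(1)}m\Big(\frac{r'}{mr}\Big)^ac\le\frac c4 .$$
The last inequality holds because $(r'/(mr))^a\le\frac18\min\{1,m/\ell\}$. This is the reason for the definition of $b$. In particular $|DV_1|\le3c/4$.

By Step 1,
$$|P_1-P_2|\le K\tau,\qquad r'|V_1-V_2|\le(\ell+o(1))\rho+C\tilde\rho .$$
Interpolation with the Hölder bounds gives $|DH_1-DH_2|\le K\tau^{a/(1+a)}$. For small $\sigma$ we therefore have $|DV_2|\le7c/8$.

Each $P_i$ is $C^1$-close to the identity. So it is injective, its image contains $B(0,2)$, and it maps $B(0,1/2)$ into $B(0,1)$. By the bounds above, the functions
$$f_i'(z)=r'V_i\big(P_i^{-1}(z/r')\big),\qquad|z|\le2r',$$
define a pair $\gamma_1',\gamma_2'$ of size $r'$ in the chart $\Phi'$. Its distance satisfies
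$$\rho'\le r'\big(|V_1-V_2|+2c|P_1-P_2|\big)\le(\ell+o(1))\rho+C\tilde\rho .$$

*Step 3: the densities.* With $\psi$ as in Lemma 3.1, every integrable function $w$ satisfies
$$\int w(t)\,dt=\int dt_1\int w(t_1+r'A^{-1}s)\,\psi(s)\,ds .$$
Apply this to the integrands of $\gamma_1(\varphi\circ S,h)$ and $\gamma_2(\varphi\circ\tilde S,h)$. Only $t_1\in B(t_0,3r/2)$ contribute. After the substitution $z=r'P_i(s)$, the two quantities become
$$r^{-k}\int_{B(t_0,3r/2)}\gamma_i'(\varphi,h_i)\,dt_1,\qquad h_i(z)=\frac{r^k\,h(t(s))\,\psi(s)}{r'^k\,|\det DP_i(s)|}.$$
Since $|r'A^{-1}|\le r$, the functions $h_i/C$ are test densities of size $r'$. This proves (3.4).

Furthermore,
$$r'^k|h_1-h_2|_\infty\le C\big(|P_1-P_2|^a+|DP_1-DP_2|\big)\le K\tau^{a/(1+a)} .$$
By (3.2) and (3.1), $\mathcal N_\eta(h_1-h_2)\le K\tau^{(a-\eta)/(1+a)}\le K\tau^\alpha$. Finally, write
$$\gamma_1'(\varphi,h_1)-\gamma_2'(\varphi,h_2)=(\gamma_1'-\gamma_2')(\varphi,h_1)+\gamma_2'(\varphi,h_1-h_2).$$
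The first term is at most $Cr'^{-\eta-\alpha}\rho'^\alpha[\varphi]$. By Lemma 3.1, the second is at most $Kr^{-\eta}\tau^\alpha\|\varphi\|_\eta$. Integration over $t_1$ gives (3.5). ∎

If $r'=c_*r/b$, use (3.4) with $\beta=\eta$. If $r'=r_0/4$, use it with $\beta=\eta+\alpha$. In both cases $r/r'\le C\max\{1,b\}$. We obtain
$$r^\eta|\gamma(\varphi\circ S,h)|\le CF(S,\xi)\|\varphi\|_\eta+K'\|\varphi\|_w, \tag{3.6}$$
$$r^{\eta+\alpha}\rho^{-\alpha}|(\gamma_1-\gamma_2)(\varphi\circ S,h)|\le\big(CF(S,\xi)+o(1)\big)[\varphi]+K'\|\varphi\|_\eta . \tag{3.7}$$
The lemma also gives
$$\|\varphi\circ S\|_\beta\le K\|\varphi\|_\beta,\quad[\varphi\circ S]\le K[\varphi]+K'\|\varphi\|_\eta,\quad\|\varphi\circ\tilde S-\varphi\circ S\|_w\le K'\tilde\rho^{\,\alpha}\|\varphi\|. \tag{3.8}$$

We use Hennion's theorem [He] in the following form. Let an operator be bounded in a strong and in a weak norm, and let the strong unit ball be totally bounded in the weak norm. If the operator satisfies (3.9) below, then its essential spectral radius is at most $\vartheta$.

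**Theorem 3.4.** *Assume (3.1). For suitable $N,c,\kappa$, the operator $U$ is bounded in both norms and satisfies the Lasota–Yorke inequality*
$$\|U^N\varphi\|\le\vartheta^N\|\varphi\|+K'\|\varphi\|_w . \tag{3.9}$$
*The essential spectral radii of $U$ on $\mathcal B$ and of $U^*$ on $\mathcal B^*$ are at most $\vartheta$. The eigenvalues of modulus greater than $\Lambda(\alpha,\eta)$, with their multiplicities, do not depend on the choice of the space.*

**Proof.** Boundedness follows from (3.8). The constant $C$ in (3.6) and (3.7) does not depend on $N$. By (2.2) we may therefore choose $N$ such that $C\sup_\xi\mathbf EF(S_N,\xi)\le\vartheta^N/4$.

Next choose $c$ small and take expectations in (3.6) and (3.7):
$$\|U^N\varphi\|_\eta\le\tfrac12\vartheta^N\|\varphi\|_\eta+K'\|\varphi\|_w,\qquad[U^N\varphi]\le\tfrac12\vartheta^N[\varphi]+K'\|\varphi\|_\eta . \tag{3.10}$$
Here $K'$ does not depend on $\kappa$. Taking $\kappa K'\le\vartheta^N/2$ gives (3.9). Lemma 3.2 and Hennion's theorem give the bound on the essential spectral radius.

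Smooth functions are dense in $\mathcal B$, and as densities they separate its elements. Hence the eigenvalues in $|z|>\vartheta$ are exactly the poles of the meromorphic continuations of
$$z\mapsto\sum_{n\ge0}z^{-n-1}\int h\,U^n\varphi,\qquad h,\varphi\in C^\infty(X).$$
The multiplicity of an eigenvalue is the rank of the residue, viewed as a bilinear form in $(h,\varphi)$. This description does not involve $\mathcal B$. ∎

**Corollary 3.5.** *Let the random map be hyperbolic on average. Its PF spectrum lies in the closed unit disc, and the finitely many eigenvalues $z_j$ of modulus $1$ are semisimple. There is $\theta<1$ with the following property. If $x_0$ has a density $h\in C^a$, then there are complex measures $\mu_j$ such that for all Lipschitz $\varphi$,*
$$\mathbf E\,\varphi(x_n)=\sum_jz_j^n\int\varphi\,d\mu_j+O\big(\theta^n\|h\|_{C^a}\|\varphi\|_{C^\alpha}\big).$$
*The measure attached to $z_j=1$ is a stationary probability measure. It lies in a finite-dimensional space which does not depend on $h$.*

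**Proof.** For Lipschitz $\varphi$ we have $\|U^n\varphi\|_w\le C|\varphi|_\infty$. So $\|U^n\varphi\|$ is bounded in $n$, by (3.9). A spectral projector of finite rank maps the dense set of Lipschitz functions onto its range. Hence $U$ is power bounded on that range, which proves the first statement.

The spectral decomposition gives the expansion, with $\mu_j(\varphi)=\int h\,\mathcal P_j\varphi$, where $\mathcal P_j$ is the projector of $z_j$. This functional is the Cesàro limit of $z_j^{-n}\mathbf E\varphi(x_n)$, so it is a measure. For $z_j=1$ it is a stationary probability measure in the range of $\mathcal P_j^*$. ∎

### 3.3. Spectrum of piecewise monotone expanding on average random maps

Let $T_1,\dots,T_p$ be maps of $[0,1]$, chosen with probabilities $p_i$. Suppose that each has finitely many monotone branches, is $C^{1+a}$ on the closure of each branch, and satisfies $|T_i'|\ge\lambda_i>0$.

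The spectrum on functions of bounded variation is available under Pelikan's condition $\sum p_i/\lambda_i<1$. Blank asked how to describe the spectrum under Morita's weaker condition $\sum p_i\log\lambda_i>0$ [Mo]. A one-dimensional version of our norm answers this. Related spaces of small fractional order appear in [GQ, Sm].

Let $\mathcal B_\beta$ be the completion of $L^\infty[0,1]$ in the norm
$$\|\varphi\|_\beta=\sup_I|I|^{\beta-1}\Big|\int_I\varphi\Big|,$$
where $I$ runs over intervals. This is the $(1-\beta)$-Hölder seminorm of the primitive of $\varphi$. The dual space contains all densities of bounded variation.

**Theorem 3.6.** *For $0<\beta<a$, the essential spectral radius of $U$ on $\mathcal B_\beta$ is at most $\Lambda_\beta=\sum p_i\lambda_i^{-\beta}$. Under Morita's condition, $\Lambda_\beta<1$ for small $\beta$.*

**Proof.** Let $S$ be a composition of $N$ maps, and let $J$ be an interval inside one of its branches. Then $\int_J\varphi\circ S=\int_{SJ}\varphi w$, where $w=1/|S'\circ S^{-1}|\in C^a$.

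Young's inequality [Yo] states that
$$\Big|\int_I(w-w(y))\varphi\Big|\le C[w]_a\|\varphi\|_\beta|I|^{1-\beta+a}\qquad\text{for } y\in I,\ \beta<a.$$
It gives
$$|J|^{\beta-1}\Big|\int_J\varphi\circ S\Big|\le\Big(\inf_J|S'|^{-\beta}+K|J|^a\Big)\|\varphi\|_\beta .$$
In particular, $U$ is bounded in each of these norms.

Fix $\beta'\in(\beta,a)$. A sufficiently short interval meets at most two branches of each $S$, and longer intervals are controlled by $\|U^N\varphi\|_{\beta'}$. Hence
$$\|U^N\varphi\|_\beta\le3\Lambda_\beta^N\|\varphi\|_\beta+K'\|\varphi\|_{\beta'} .$$
By the Arzelà–Ascoli theorem for primitives, the unit ball of $\mathcal B_\beta$ is totally bounded in $\|\cdot\|_{\beta'}$. Apply Hennion's theorem and let $N\to\infty$. Finally, $\Lambda_0=1$, and the derivative of $\Lambda_\beta$ at $\beta=0$ is $-\sum p_i\log\lambda_i$. ∎

For instance, Blank considers the tent map, chosen with probability $p$, together with $x\mapsto x/2$. Here $\Lambda_\beta=p2^{-\beta}+(1-p)2^\beta$. So the spectrum is defined for all $p>1/2$, whereas Pelikan's condition requires $p>2/3$.

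### 3.4. Stochastic stability

We return to the setting of Section 3.2 and fix $M<\infty$. The constants $K$, and hence the choice of $c$, may now depend on $M$.

An *$\varepsilon$-perturbation* consists of a $\sigma$-finite measure space $(\Omega,\pi)$, measurable families $T_\omega,\tilde T_\omega\in\mathcal T$, and weights $g(x,\omega)\ge0$ with two properties.

1. For each $x$, the measure $g(x,\cdot)\pi$ is a probability. Under it, $T_\omega$ has law $\nu$, and the $C^0$ distance $\tilde\rho_\omega$ between $T_\omega$ and $\tilde T_\omega$ has mean at most $\varepsilon$.
2. $\int|g(x,\omega)-g(y,\omega)|\,d\pi\le M\operatorname{dist}(x,y)$ for all $x,y$.

The perturbed operator is
$$U_\varepsilon\varphi(x)=\int g(x,\omega)\,\varphi(\tilde T_\omega x)\,d\pi(\omega).$$

This covers every law on $\mathcal T$ within Wasserstein distance $\varepsilon$ of $\nu$: take $g=1$ and let $\pi$ be a coupling. It also covers place dependent noise. Let $\tau_u$ be a smooth finite-dimensional family of maps with $\tau_0=\mathrm{id}$, and put
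$$Q_\varepsilon\varphi(x)=\int g_\varepsilon(x,u)\,\varphi(\tau_ux)\,du, \tag{3.11}$$
where $g_\varepsilon(x,\cdot)$ is a probability density supported in $|u|\le\varepsilon$ which is Lipschitz in $x$ as an element of $L^1$, uniformly in $\varepsilon$. After enlarging $\mathcal T$, the operator $UQ_\varepsilon$ is an $O(\varepsilon)$-perturbation, with $\tilde T=\tau_u\circ T$ and weight $g_\varepsilon(Tx,u)$. For translations of a torus, these are exactly the conditions on the noise in [Bl].

We use the theorem of Keller and Liverani [KL]. Suppose that the strong unit ball is totally bounded in the weak norm. Suppose that the operators $U_\varepsilon$ are uniformly bounded in both norms, satisfy (3.9) uniformly, and obey
$$\|(U_\varepsilon-U)\varphi\|_w\le\varepsilon'\|\varphi\|,\qquad \varepsilon'\to0 .$$
Let $Z\subset\{|z|>\vartheta\}$ be a closed set which avoids the spectrum of $U$. Then for small $\varepsilon$ the resolvents of $U_\varepsilon$ are uniformly bounded on $Z$. As operators from the strong to the weak norm, they differ from the resolvent of $U$ by at most a constant times a positive power of $\varepsilon'$. The spectral projectors associated with isolated eigenvalues keep their ranks.

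Fix $\vartheta'\in(\vartheta,1)$ such that no eigenvalue has modulus $\vartheta'$. Surround the eigenvalues $z_j$ of larger modulus by arbitrarily small disjoint open discs $D_j$, and put
$$Z=\{|z|\ge\vartheta'\}\setminus\bigcup_jD_j .$$

**Theorem 3.7.** *Assume (3.1). For small $\varepsilon$, the operator $U_\varepsilon$ has no spectrum in $Z$, and its spectrum in $D_j$ has the same total multiplicity as $z_j$. For some $\zeta>0$, the corresponding projectors satisfy*
$$\|(\mathcal P_{j,\varepsilon}-\mathcal P_j)\varphi\|_w\le K'\varepsilon^\zeta\|\varphi\| .$$

**Proof.** For $n\le N$ write
$$U_\varepsilon^n\varphi(x)=\int W(x,\omega)\,\varphi_\omega(x)\,d\pi^n(\omega),\qquad\varphi_\omega=\varphi\circ\tilde S_\omega,$$
where $\tilde S_\omega=\tilde T_{\omega_n}\circ\dots\circ\tilde T_{\omega_1}$ and $W$ is the product of the weights along the perturbed orbit of $x$. Telescoping this product and integrating from the last index gives
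$$\int|W(x,\omega)-W(y,\omega)|\,d\pi^n\le K\operatorname{dist}(x,y).$$

Under the probability $W(x,\cdot)\pi^N$, the maps $T_{\omega_j}$ are independent with law $\nu$. Each is within mean distance $\varepsilon$ of $\tilde T_{\omega_j}$. Since $F$ is continuous on the compact set $\mathcal T^N\times\mathcal C$,
$$\sup_{\xi=(x,E)\in\mathcal C}\int W(x,\omega)F(\tilde S_\omega,\xi)\,d\pi^N\longrightarrow\sup_\xi\mathbf EF(S_N,\xi)\qquad(\varepsilon\to0). \tag{3.12}$$

*The Lasota–Yorke inequality.* Take a pair in a chart based at $\xi=(x,E)$. Put $W_i(t)=W(\gamma_i(t),\omega)$ and $Y(t)=W_1(t)-W(x,\omega)$. The Lipschitz estimate for $W$, together with (3.2) and (3.1), gives for $\beta=\eta$ and $\beta=\eta+\alpha$
$$\int\mathcal N_\beta(hY)\,d\pi^n\le Kr_0,\qquad\int\mathcal N_\eta\big(h(W_1-W_2)\big)\,d\pi^n\le K\rho^{1-\eta/a}\le K\rho^\alpha .$$
We have the identities
$$\gamma_1(\varphi_\omega,hW_1)=W(x,\omega)\,\gamma_1(\varphi_\omega,h)+\gamma_1(\varphi_\omega,hY),$$
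$$\begin{aligned}\gamma_1(\varphi_\omega,hW_1)-\gamma_2(\varphi_\omega,hW_2)={}&W(x,\omega)\,(\gamma_1-\gamma_2)(\varphi_\omega,h)+(\gamma_1-\gamma_2)(\varphi_\omega,hY)\\&+\gamma_2\big(\varphi_\omega,h(W_1-W_2)\big).\end{aligned}$$
Estimate the first term on each right side by (3.6) or (3.7). Estimate the other terms by Lemma 3.1 and (3.8). After integration in $\omega$, these other terms add at most $Kr_0\|\varphi\|_\eta$ to $\|U_\varepsilon^n\varphi\|_\eta$, and at most $Kr_0[\varphi]+K'\|\varphi\|_\eta$ to $[U_\varepsilon^n\varphi]$.

Since $Kr_0=o(1)$, (3.12) shows that (3.10) holds for $U_\varepsilon$ when $c$ and then $\varepsilon$ are small. Decreasing $\kappa$, which gives an equivalent norm, we obtain (3.9) uniformly in $\varepsilon$. The same decomposition with $n=1$, combined with (3.8), gives uniform boundedness in both norms.

*Closeness.* By property 1,
$$(U_\varepsilon-U)\varphi=\int g(\cdot,\omega)\,\big(\varphi\circ\tilde T_\omega-\varphi\circ T_\omega\big)\,d\pi .$$
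By Lemma 3.1 and the last inequality in (3.8),
$$r^{\eta+\alpha}\big|\gamma((U_\varepsilon-U)\varphi,h)\big|\le K'\|\varphi\|\int\mathcal N_{\eta+\alpha}\big(\tilde\rho_\omega^{\,\alpha}\,h\,g(\gamma(\cdot),\omega)\big)\,d\pi .$$
By Jensen's inequality, the densities on the right have integrated $L^1$ norm at most $C\varepsilon^\alpha$. Their integrated $L^1$ modulus of continuity is at most $K(|z|/r)^a$. Thus (3.2) yields
$$\|(U_\varepsilon-U)\varphi\|_w\le K'\varepsilon^{\alpha(1-(\eta+\alpha)/a)}\|\varphi\| .$$
The exponent is positive by (3.1), so the Keller–Liverani theorem applies. ∎

### 3.5. Finite rank approximations

Let $U_\varepsilon=UQ_\varepsilon$ with $Q_\varepsilon$ as in (3.11). As in [Bl], assume also that $Q_\varepsilon$ has a kernel $q_\varepsilon(x,y)$ with respect to volume which is Lipschitz in each variable with constant $M\varepsilon^{-d-1}$. Such noise exists on every $X$: let $u\mapsto\tau_ux$ be a submersion at $0$ for all $x$, and let $g_\varepsilon$ be a rescaled smooth bump.

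Let $\{\Delta_i\}$ be an arbitrary finite Borel partition of $X$ into cells of positive volume and diameter at most $\delta$. Let $\Pi_\delta$ be the operator of averaging over the cells. The nonzero eigenvalues of $U_\varepsilon\Pi_\delta$ are those of the stochastic matrix
$$p_{ij}=\frac1{\operatorname{vol}\Delta_i}\int_{\Delta_i}U_\varepsilon\mathbf 1_{\Delta_j}.$$
This is the smoothed Ulam matrix of the second scheme in [Bl].

**Theorem 3.8.** *Assume (3.1), and let $\varepsilon\to0$ with $\delta=o(\varepsilon^{1+\alpha+\eta})$; for instance, $\delta\le\varepsilon^2$ suffices in every dimension. Then eventually the matrix $(p_{ij})$ has no eigenvalue in $Z$, and its eigenvalues in $D_j$ have the same total multiplicity as $z_j$. The corresponding projectors of $U_\varepsilon\Pi_\delta$ satisfy*
$$\int h\,\mathcal P_{j,\varepsilon,\delta}\,\varphi\longrightarrow\int h\,\mathcal P_j\varphi$$
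*for all Lipschitz $h$ and $\varphi$.*

**Proof.** Let $L^\infty$ denote the bounded Borel functions with the supremum norm. The kernel is supported within distance $K\varepsilon$ of the diagonal. So its $L^1$ modulus of continuity at distance $s$, under a shift of either variable, is at most $K\min\{1,s/\varepsilon\}$.

By (3.3), $U_\varepsilon$ therefore extends to an operator $J_1:\mathcal B\to L^\infty$ of norm at most $K'\varepsilon^{-\eta}$. Since $\|\cdot\|\le C\|\cdot\|_{C^\alpha}$, it also defines an operator $J_2:L^\infty\to\mathcal B$ of norm at most $K'\varepsilon^{-\alpha}$.

These two operators intertwine the actions of $U_\varepsilon$ on the two spaces, and both of their products equal $U_\varepsilon^2$. Hence the nonzero eigenvalues and their multiplicities on the two spaces coincide. For $z\in Z$, the resolvent on $L^\infty$ is
$$\mathcal R(z)=z^{-1}+z^{-2}U_\varepsilon+z^{-2}J_1(z-U_\varepsilon)_{\mathcal B}^{-1}J_2 .$$
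By the uniform resolvent bound on $\mathcal B$, its norm is at most $K'\varepsilon^{-\alpha-\eta}$.

Put $\mathcal E=U_\varepsilon\Pi_\delta-U_\varepsilon$. As $\Pi_\delta$ is self-adjoint,
$$\|\mathcal E\|_{L^\infty\to L^\infty}\le\sup_x\big|(\Pi_\delta-1)q_\varepsilon(x,\cdot)\big|_1\le K\delta/\varepsilon .$$
Thus $\|\mathcal R(z)\|\,\|\mathcal E\|\to0$ uniformly on $Z$. The operators $U_\varepsilon+t\mathcal E$, $0\le t\le1$, then have no spectrum in $Z$. The ranks of their projectors in $D_j$ are therefore independent of $t$, and Theorem 3.7 identifies them.

For Lipschitz $\varphi,h$ and bounded $w$ we have
$$\mathcal R(z)\varphi=z^{-1}\varphi+z^{-1}J_1(z-U_\varepsilon)^{-1}_{\mathcal B}\varphi,\qquad \mathcal R(z)w=z^{-1}w+z^{-1}(z-U_\varepsilon)^{-1}_{\mathcal B}J_2w,$$
the second as an identity of generalized functions. So $|\mathcal R(z)\varphi|_\infty=O(\varepsilon^{-\eta})$ and $\int h\,\mathcal R(z)w=O(\varepsilon^{-\alpha}|w|_\infty)$.

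The resolvents of $U_\varepsilon\Pi_\delta$ and $U_\varepsilon$ differ by $\mathcal R\,\mathcal E\,(1-\mathcal R\mathcal E)^{-1}\mathcal R$. Tested on $\varphi$ and $h$, this difference is $O(\delta\varepsilon^{-1-\alpha-\eta})$, which tends to zero. Integrate over $\partial D_j$ and use Theorem 3.7 once more. ∎

**Remark 3.9.** For $k=0$, smoothness is not needed in the original setting of [Bl]. Take Lipschitz maps of a torus with $\Lambda_B(\alpha)<1$ for some $\alpha\in(0,1)$, and noise by translations. Then
$$[U\varphi]_\alpha\le\Lambda_B(\alpha)[\varphi]_\alpha,\qquad[Q_\varepsilon\varphi]_\alpha\le[\varphi]_\alpha+K|\varphi|_\infty,\qquad|Q_\varepsilon\varphi-\varphi|_\infty\le\varepsilon^\alpha[\varphi]_\alpha .$$
So the Keller–Liverani theorem applies with the $C^\alpha$ and supremum norms, and the proof of Theorem 3.8 applies with $\eta=0$. The assumption $\Lambda_B(\alpha)<1/2$ is therefore unnecessary there too, and the requirement $\delta^{1-\alpha}\ll\varepsilon^{d+1}$ can be replaced by $\delta\ll\varepsilon^{1+\alpha}$.

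## References

[Bl] M. Blank, *Perron-Frobenius spectrum for random maps and its approximation*, arXiv:nlin/0106030.

[BKL] M. Blank, G. Keller, C. Liverani, *Ruelle–Perron–Frobenius spectrum for Anosov maps*, Nonlinearity 15 (2002).

[BM] P. G. Barrientos, D. Malicet, *Mostly contracting random maps*, arXiv:2412.03729.

[BO] S. Ben Ovadia, *Thermodynamic formalism out of equilibrium, Part II*, arXiv:2609.12068.

[BZ] T. Bénard, Z. Zhang, *Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime*, arXiv:2605.27008.

[COSY] P. D. Carrasco, D. Obata, R. Saghin, J. Yang, *Expanding on average diffeomorphisms*, arXiv:2610.25559.

[DD1] J. DeWitt, D. Dolgopyat, *Expanding on average diffeomorphisms of surfaces: exponential mixing*, arXiv:2410.08445.

[DD2] J. DeWitt, D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

[DDZ] J. DeWitt, D. Dolgopyat, Z. Zhang, *Ergodicity of (co)expanding on average random dynamical systems*, arXiv:2605.21199.

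[DL] M. Demers, C. Liverani, *Stability of statistical properties in two-dimensional piecewise hyperbolic maps*, Trans. Amer. Math. Soc. 360 (2008).

[GL] S. Gouëzel, C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems 26 (2006).

[GQ] C. González-Tokman, A. Quas, *A semi-invertible operator Oseledets theorem*, arXiv:1105.5609.

[He] H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993).

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

[LP] É. Le Page, *Théorèmes limites pour les produits de matrices aléatoires*, Lecture Notes in Math. 928 (1982).

[Mo] T. Morita, *Random iteration of one-dimensional transformations*, Osaka J. Math. 22 (1985).

[Pe] S. Pelikan, *Invariant densities for random maps of the interval*, Trans. Amer. Math. Soc. 281 (1984).

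[Sm] D. Smania, *Transfer operators, atomic decomposition and the Bestiary*, arXiv:1903.06976.

[Yo] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
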